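\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\creg}{creg}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\Rees}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
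\newcommand{\Ht}{\widetilde H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[Chordal graphs with componentwise linear cover powers]{Chordal graphs whose cover ideals\\have componentwise linear powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the chordal graphs for which the Herzog--Hibi--Ohsugi conjecture is true: all powers of the cover ideal are componentwise linear if and only if the Rees algebra of a dual ideal, built from the maximal cliques, has regularity zero. We prove the conjecture for all strongly chordal graphs, and we turn the criterion into a forbidden-sun condition for all chordal graphs without $3$-suns and $5$-suns.
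\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring over a field $\kk$, and write $I_{\langle e\rangle}$ for the ideal generated by $I_e$. Following Herzog and Hibi \cite{HH}, one calls $I$ componentwise linear when each $I_{\langle e\rangle}$ has a linear resolution. The cover ideal $J(G)$ of a chordal graph $G$ has this property, by a theorem of Francisco and Van Tuyl \cite{FV}. Herzog, Hibi, and Ohsugi \cite[Conjecture~2.5]{HHO} predicted that every power $J(G)^s$ has it too, and proved this when $G$ is Cohen--Macaulay or a star graph based on a complete graph. Further positive results cover trees \cite{KK}, fully clique-whiskered graphs \cite{LW}, and several other constructions \cite{HM}; see the survey \cite{HaVT}. Recently, Hang and Vu \cite{HV} showed that the conjecture is false. They attached a chordal graph $H(F)$ to each graph $F$, and found the pure skeleta of the independence complex of $F$ among the upper Koszul complexes of components of $J(H(F))^s$.

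This leaves the question behind the conjecture: for which chordal graphs are all powers of the cover ideal componentwise linear? We answer it in terms of a second monomial ideal. Let $G$ be a chordal graph on $[n]=\{1,\ldots,n\}$ with maximal cliques $K_1,\ldots,K_r$. The \emph{dual clique ideal} of $G$ is
\[
\fq(G)=(f_1,\ldots,f_n)\subseteq R=\kk[t_1,\ldots,t_r],\qquad f_v=\prod_{i:\,v\in K_i}t_i .
\]
Although $J(G)$ may have exponentially many generators, $\fq(G)$ has at most $n$ generators in at most $n$ variables. We show that every nonlinear multigraded Betti number of every component of every power of $J(G)$ is the dimension of a graded piece of the Koszul homology of the Rees algebra $\Rees(\fq(G))$. Chordality implies that, conversely, every graded piece of this homology is a Betti number of such a component. Recall that the componentwise regularity $\creg(I)$ is the largest value of $\reg(I_{\langle e\rangle})-e$, so that it vanishes exactly when $I$ is componentwise linear.

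\begin{theorem}\label{thm:main}
Let $G$ be a chordal graph. The function $s\mapsto\creg(J(G)^s)$ is nondecreasing, and
\[
\creg(J(G)^s)=\reg\Rees(\fq(G))\qquad\text{for all }s\gg0 .
\]
In particular, the following are equivalent:
\begin{enumerate}
\item $J(G)^s$ is componentwise linear for all $s\ge1$;
\item $J(G)^s$ is componentwise linear for infinitely many $s$;
\item $\reg\Rees(\fq(G))=0$.
\end{enumerate}
If $\kk$ is infinite, they hold if and only if the localization of $\fq(G)$ at $(t_1,\ldots,t_r)$ is generated by a $d$-sequence.
\end{theorem}

The general criterion of \cite{HHO} also involves $d$-sequences, but it concerns generic linear forms acting on the Rees algebra of $J(G)$ itself.

Our next two results locate the obstruction in the graph. For $k\ge3$, a \emph{$k$-sun} of $G$ consists of distinct vertices $v_1,\ldots,v_k,w_1,\ldots,w_k$, indexed modulo $k$, with three properties: $v_i$ is adjacent to $v_{i+1}$, the $w_i$ are pairwise nonadjacent, and the neighbors of $w_i$ among $v_1,\ldots,v_k$ are exactly $v_i$ and $v_{i+1}$. Further edges among the $v_i$ are allowed. The chordal graphs without suns are the \emph{strongly chordal} graphs \cite{Fa}. Call a vertex $v$ \emph{essential} if no vertex $u$ satisfies $N[u]\subsetneq N[v]$, where $N[\,\cdot\,]$ is the closed neighborhood in $G$. Call a sun \emph{essential} if $v_1,\ldots,v_k$ are essential.

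\begin{theorem}\label{thm:positive}
If a chordal graph $G$ has no essential sun, then $J(G)^s$ has linear quotients for all $s\ge1$. In particular, the Herzog--Hibi--Ohsugi conjecture holds over every field for all strongly chordal graphs, and hence for all interval graphs and all block graphs.
\end{theorem}

The vertices $v_i$ of a sun are not simplicial, and a nonsimplicial neighbor of a simplicial vertex is not essential. Therefore Theorem~\ref{thm:positive} also covers Cohen--Macaulay chordal graphs, split graphs, and fully clique-whiskered chordal graphs. Apart from two exceptional lengths, its hypothesis is necessary.

\begin{theorem}\label{thm:classification}
Let $G$ be a chordal graph with no essential $3$-sun and no essential $5$-sun. Over any field, the following are equivalent:
\begin{enumerate}
\item all powers of $J(G)$ are componentwise linear;
\item all powers of $J(G)$ have linear quotients;
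\item $G$ has no essential sun.
\end{enumerate}
\end{theorem}

For example, the $12$-vertex counterexample of \cite{HV} is a $4$-sun with a leaf attached to each $w_i$, and these leaves are what make the sun essential. Neither exceptional length can be removed from Theorem~\ref{thm:classification}; see Example~\ref{ex:exceptions}. The same two lengths are exceptional for induced cycles in the theory of sequentially Cohen--Macaulay graphs \cite{FV,Wo}. When essential $3$-suns or $5$-suns are present, Theorem~\ref{thm:main} still decides the question, but we do not have a forbidden-subgraph form of it. By Proposition~\ref{prop:universal}, finding one amounts to classifying all squarefree monomial ideals whose Rees algebras have regularity zero.

Section~\ref{sec:prelim} fixes notation and recalls the tools that we use. In Section~\ref{sec:transfer} we transfer Betti numbers to the dual clique ideal and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:positive} and~\ref{thm:classification} are proved in Sections~\ref{sec:quotients} and~\ref{sec:suns}. Section~\ref{sec:examples} contains examples, including chordal graphs for which $\creg(J(G)^s)$ is exponential in the number of vertices.

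\section{Preliminaries}\label{sec:prelim}

Vectors are compared entrywise, and $|\ba|$ is the sum of the entries of $\ba$. We write $\be_i$ for a unit vector, $\one_\sigma$ for the characteristic vector of a set $\sigma$, and $\one$ for an all-ones vector of the appropriate length. Reduced homology has coefficients in $\kk$. It is zero for the void complex, while $\Ht_{-1}(\{\varnothing\})=\kk$.

\subsection{Chordal graphs and cover ideals}

Graphs are finite and simple, and have at least one edge. The cover ideal of a graph $G$ on $[n]$ is
\[
J(G)=\bigcap_{\{u,v\}\in E(G)}(x_u,x_v)\subseteq S=\kk[x_1,\ldots,x_n].
\]
It is generated by the monomials $x^{\one-\one_\sigma}$, where $\sigma$ runs over the independent sets of $G$.

A graph is \emph{chordal} if all its induced cycles are triangles, and a vertex is \emph{simplicial} if its neighborhood is a clique. We use two standard facts; see \cite{BP,Go}. First, the chromatic number of a chordal graph equals its clique number. Second, its maximal cliques can be listed as $K_1,\ldots,K_r$, \emph{beginning with any prescribed one}, so that
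\begin{equation}\label{eq:rip}
\text{for each $i>1$ there is $j<i$ with }\ K_i\cap(K_1\cup\cdots\cup K_{i-1})\subseteq K_j .
\end{equation}
Such a list is obtained by rooting a clique tree at the prescribed clique.

\subsection{Betti numbers and componentwise linearity}

For a monomial ideal $L\subseteq S$ and $\ba\in\N^n$, put $\beta_{p,\ba}(L)=\dim_\kk\Tor_p^S(L,\kk)_\ba$. The \emph{upper Koszul complex}
\[
\mathcal K^\ba(L)=\{\sigma\subseteq[n]\mid \one_\sigma\le\ba,\ x^{\ba-\one_\sigma}\in L\}
\]
computes this number: by \cite[Theorem~2.2]{BCP},
\begin{equation}\label{eq:koszul}
\beta_{p,\ba}(L)=\dim_\kk\Ht_{p-1}(\mathcal K^\ba(L)).
\end{equation}
The \emph{componentwise regularity} \cite{CV} of a nonzero monomial ideal $I$ is
\[
\creg(I)=\max\{|\ba|-e-p\mid \beta_{p,\ba}(I_{\langle e\rangle})\ne0\}\ \ge 0 .
\]
The ideal $I$ has \emph{linear quotients} if its minimal monomial generators can be listed as $m_1,m_2,\ldots$ so that each $(m_1,\ldots,m_{i-1}):m_i$ is generated by variables. In that case $I$ is componentwise linear over every field \cite[Theorem~8.2.15]{HHbook}.

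\begin{lemma}\label{lem:box}
If $\beta_{p,\ba}(I_{\langle e\rangle})\ne0$ and $|\ba|>e+p$, then $x^\ba$ divides the least common multiple of the minimal monomial generators of $I$.
\end{lemma}

\begin{proof}
Let $I'$ be generated by the minimal generators of $I$ of degree at most $e$. The module $I'/I_{\langle e\rangle}$ vanishes in degrees $\ge e$, so the Koszul complex gives $\Tor_{p+1}^S(I'/I_{\langle e\rangle},\kk)_\ba=0$. Hence $\Tor_p^S(I_{\langle e\rangle},\kk)_\ba$ embeds in $\Tor_p^S(I',\kk)_\ba$. Now use the Taylor resolution of $I'$.
\end{proof}

\subsection{Rees algebras}

Let $\fa=(g_1,\ldots,g_n)$ be an ideal of a Noetherian ring $B$. Its Rees algebra $\Rees=\Rees(\fa)=B[g_1T,\ldots,g_nT]$ is graded by the degree in $T$, and we set
\[
\rho(\fa)=\reg\Rees(\fa)=\max\{i+j\mid H^i_{\Rees_+}(\Rees)_j\ne0\}.
\]
Over any Noetherian base ring, regularity is computed by Koszul homology \cite{BCV}:
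\begin{equation}\label{eq:rho}
\rho(\fa)=\max\{d-p\mid H_p(g_1T,\ldots,g_nT;\Rees)_d\ne0\}.
\end{equation}
The generators need not be minimal here. Indeed, a redundant generator only adds a copy of the homology with both $p$ and $d$ raised by one.

A sequence $a_1,\ldots,a_m$ is a \emph{$d$-sequence} if $(a_1,\ldots,a_{i-1}):a_ia_j=(a_1,\ldots,a_{i-1}):a_j$ whenever $1\le i\le j\le m$. We need two results from Trung's paper \cite{Tr}.

\begin{lemma}\label{lem:trung}
Let $\fa$ be a proper ideal of a Noetherian ring $B$.
\begin{enumerate}
\item The Rees algebra and the associated graded ring of $\fa$ have the same regularity.
\item If $B$ is local with infinite residue field, then $\rho(\fa)=0$ if and only if $\fa$ is generated by a $d$-sequence.
\end{enumerate}
\end{lemma}

\subsection{Clutters}

A \emph{clutter} $\cC$ on a finite ground set $E$ is a family of pairwise incomparable subsets of $E$, called its \emph{members}. Its incidence matrix has a row for each element and a column for each member. We denote by $\fa(\cC)$ the squarefree monomial ideal whose minimal generators correspond to the members, and put $\rho(\cC)=\rho(\fa(\cC))$. For $t\in E$, the \emph{deletion} $\cC\setminus t$ consists of the members that avoid $t$. The \emph{contraction} $\cC/t$ consists of the minimal sets among the $M\setminus\{t\}$ with $M\in\cC$. Both are clutters on $E\setminus\{t\}$.

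A \emph{special $k$-cycle} of a $0/1$ matrix is a $k\times k$ submatrix, $k\ge3$, which is the incidence matrix of a cycle of length $k$ up to permutations of rows and columns. For a clutter, this means members $M_1,\ldots,M_k$ and elements $p_1,\ldots,p_k$, indexed modulo $k$, such that $p_i$ lies in $M_{i-1}$ and $M_i$ and in no other $M_j$. We call the $p_i$ the \emph{joints} of the cycle. A matrix without special cycles is \emph{totally balanced}. The following result is due to Brouwer and Kolen \cite{BK}; see also \cite{HKS}.

\begin{lemma}\label{lem:nest}
If a family of subsets of a nonempty finite set $U$ has a totally balanced incidence matrix, then there is $u\in U$ such that the sets containing $u$ form a chain under inclusion.
\end{lemma}

\section{The dual clique ideal}\label{sec:transfer}

The link between $J(G)$ and $\fq(G)$ is the following family of complexes.

\begin{definition}
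Let $A$ be an $r\times n$ matrix with entries in $\{0,1\}$. For $\bb\in\N^r$ and $d\ge0$, put
\begin{align*}
P(A,\bb)&=\{\bc\in\N^n\mid A\bc\le\bb\},\\
\Delta_d(A,\bb)&=\{\sigma\subseteq[n]\mid \one_\sigma\le\bc\text{ for some }\bc\in P(A,\bb)\text{ with }|\bc|=d\}.
\end{align*}
We call $\Delta_d(A,\bb)$ a \emph{packing complex} of $A$.
\end{definition}

The next lemma is a variant of the description of Betti numbers of semigroup rings by squarefree divisor complexes \cite{BH}.

\begin{lemma}\label{lem:rees}
Let $g_v=t^{A\be_v}$ for $v\in[n]$, and let $\fa=(g_1,\ldots,g_n)\subseteq R$. In the natural $\N^r\times\N$-grading,
\[
H_p(g_1T,\ldots,g_nT;\Rees(\fa))_{(\bb,d)}\cong\Ht_{p-1}(\Delta_d(A,\bb)).
\]
Consequently, $\rho(\fa)=\max\{d-p\mid \Ht_{p-1}(\Delta_d(A,\bb))\ne0\text{ for some }\bb\in\N^r\}$.
\end{lemma}

\begin{proof}
In degree $(\bb,d)$, the Koszul complex has one summand $\Rees(\fa)_{(\bb-A\one_\sigma,\,d-|\sigma|)}$ for each $\sigma\subseteq[n]$. This summand is spanned by a single monomial if some $\bc'\in\N^n$ satisfies $|\bc'|=d-|\sigma|$ and $A\bc'\le\bb-A\one_\sigma$, and it is zero otherwise. Putting $\bc=\bc'+\one_\sigma$, we see that it is nonzero exactly when $\sigma\in\Delta_d(A,\bb)$. In the monomial bases, the Koszul differential is the simplicial boundary map. The last assertion follows from \eqref{eq:rho}.
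\end{proof}

For the rest of this section, $G$ is chordal, $J=J(G)$, and $A$ is the matrix with rows $\one_{K_1},\ldots,\one_{K_r}$. Thus $f_v=t^{A\be_v}$. Every vertex lies in a maximal clique, so $\bc\le s\one$ for all $\bc\in P(A,s\one)$. We first record a well-known consequence of perfection.

\begin{proposition}\label{prop:members}
Let $\bc\in\N^n$ with $\bc\le s\one$. Then $x^{s\one-\bc}\in J^s$ if and only if $\bc\in P(A,s\one)$. These monomials generate $J^s$.
\end{proposition}

\begin{proof}
We have $x^{s\one-\bc}\in J^s$ if and only if $\bc\le\one_{\sigma_1}+\cdots+\one_{\sigma_s}$ for some independent sets $\sigma_j$. This implies $A\bc\le s\one$, because an independent set meets a clique at most once. Conversely, suppose that $A\bc\le s\one$. Replace each vertex $v$ by a clique of $c_v$ copies, joining copies of adjacent vertices. The new graph is chordal with clique number at most $s$. The classes of an $s$-coloring of it project to the required independent sets. Finally, every minimal generator of $J^s$ divides $x^{s\one}$.
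\end{proof}

We can now prove the transfer formula. For the graphs $H(F)$, the component of least degree, and particular multidegrees, the corresponding computation of upper Koszul complexes is the transfer theorem of Hang and Vu \cite{HV}.

\begin{theorem}\label{thm:transfer}
Let $\bc\in P(A,s\one)$, and put $\ba=s\one-\bc\in\N^n$ and $\bb=s\one-A\bc\in\N^r$. Let $0\le d\le|\ba|$ and $e=|\ba|-d$. Then $\mathcal K^\ba\bigl((J^s)_{\langle e\rangle}\bigr)=\Delta_d(A,\bb)$. Hence, for every $p\ge0$,
\[
\beta_{p,\ba}\bigl((J^s)_{\langle e\rangle}\bigr)=\dim_\kk H_p\bigl(f_1T,\ldots,f_nT;\Rees(\fq(G))\bigr)_{(\bb,d)} .
\]
\end{theorem}

\begin{proof}
A set $\sigma$ is a face of the upper Koszul complex if and only if $x^{\ba-\bc'}\in J^s$ for some $\bc'\in\N^n$ with $\one_\sigma\le\bc'\le\ba$ and $|\bc'|=d$. By Proposition~\ref{prop:members}, the condition $x^{\ba-\bc'}\in J^s$ means that $A(\bc+\bc')\le s\one$, that is, $A\bc'\le\bb$. This inequality already implies $\bc+\bc'\le s\one$, so the requirement $\bc'\le\ba$ can be dropped. Thus the two complexes are equal. Now apply \eqref{eq:koszul} and Lemma~\ref{lem:rees}.
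\end{proof}

It remains to determine which degrees $\bb$ occur. Put
\[
B_s=\{s\one-A\bc\mid\bc\in P(A,s\one)\}\subseteq\N^r .
\]
The next statement uses more than the perfection of $G$. It fails, for instance, for a cycle of length four.

\begin{proposition}\label{prop:alldegrees}
We have $B_s\subseteq B_{s+1}$ for all $s\ge1$. Every $\bb\in\N^r$ belongs to $B_s$ for all $s\ge\max\{1,|\bb|\}$.
\end{proposition}

\begin{proof}
We claim that there are sets $\tau_0,\tau_1,\ldots,\tau_r\subseteq[n]$ with
\[
A\one_{\tau_0}=\one\qquad\text{and}\qquad A\one_{\tau_i}=\one-\be_i\quad(1\le i\le r).
\]
Any maximal clique can come first in a list satisfying \eqref{eq:rip}, so it suffices to construct $\tau_0$ and $\tau_1$ for such a list. Since $K_i$ is contained in no other $K_j$, condition \eqref{eq:rip} provides a vertex $w_i\in K_i\setminus(K_1\cup\cdots\cup K_{i-1})$.

Start with $\tau=\{w_1\}$ or with $\tau=\varnothing$. For $i=2,\ldots,r$ in turn, add $w_i$ to $\tau$ if $\tau\cap K_i=\varnothing$. This does not change the intersections of $\tau$ with earlier cliques. By induction, just before step $i$ the set $\tau$ lies in $K_1\cup\cdots\cup K_{i-1}$ and meets each of these cliques at most once. By \eqref{eq:rip}, it then meets $K_i$ at most once, so after step $i$ it meets $K_i$ exactly once. The two starting sets therefore produce $\tau_0$ and $\tau_1$, respectively.

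Replacing $\bc$ by $\bc+\one_{\tau_0}$ shows that $B_s\subseteq B_{s+1}$, and $\bc=\one_{\tau_0}$ shows that $\mathbf 0\in B_1$. For $\bb\ne\mathbf 0$, the vector $\bc=\sum_{i=1}^rb_i\one_{\tau_i}$ satisfies $A\bc=|\bb|\one-\bb$. Hence $\bb\in B_{|\bb|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{equation}\label{eq:creg}
\creg(J^s)=\max\{d-p\mid\Ht_{p-1}(\Delta_d(A,\bb))\ne0\text{ for some }\bb\in B_s\}.
\end{equation}
The right side is nonnegative, as one sees from $d=p=0$. Suppose that $\beta_{p,\ba}((J^s)_{\langle e\rangle})\ne0$ with $|\ba|>e+p$. Then $x^\ba\in J^s$, and $\ba\le s\one$ by Lemma~\ref{lem:box}. So $s\one-\ba\in P(A,s\one)$, and Theorem~\ref{thm:transfer} applies with $d=|\ba|-e$. This proves the inequality $\le$. Conversely, let $\bb=s\one-A\bc\in B_s$. If $\Delta_d(A,\bb)$ is not void, then $d\le|s\one-\bc|$, and Theorem~\ref{thm:transfer} gives the inequality $\ge$.

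By \eqref{eq:creg} and Proposition~\ref{prop:alldegrees}, $\creg(J^s)$ is nondecreasing. By Lemma~\ref{lem:rees}, it is at most the finite number $\rho(\fq(G))$. Equality holds as soon as $B_s$ contains a degree $\bb$ at which the maximum in Lemma~\ref{lem:rees} is attained, and this happens for all $s\gg0$. The equivalence of (i), (ii), and (iii) follows.

The $R$-modules in \eqref{eq:rho} are multigraded, so $\rho(\fq(G))$ is unchanged by localization at $(t_1,\ldots,t_r)$. The final assertion now follows from Lemma~\ref{lem:trung}(ii).
\end{proof}

The same argument works in each homological degree separately. Recall that an ideal is \emph{of linear type} if the defining ideal of its Rees algebra is generated in degree one.

\begin{corollary}
Let $G$ be chordal. All components of all powers of $J(G)$ have only linear first syzygies if and only if $\fq(G)$ is of linear type.
\end{corollary}

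\begin{proof}
Write $\Rees(\fq(G))=R[T_1,\ldots,T_n]/\mathcal L$, where $T_v\mapsto f_vT$. The first Koszul homology is $\mathcal L/(T_1,\ldots,T_n)\mathcal L$. It vanishes in all degrees $d\ge2$ exactly when $\fq(G)$ is of linear type. Now repeat the preceding proof with $p=1$.
\end{proof}

\section{Linear quotients}\label{sec:quotients}

Every maximal clique through $u$ contains $v$ if and only if $N[u]\subseteq N[v]$. In other words, $f_u\mid f_v$ if and only if $N[u]\subseteq N[v]$. Hence the minimal generators of $\fq(G)$ are the $f_v$ with $v$ essential. Let $\cC(G)$ be the clutter on $[r]$ with $\fa(\cC(G))=\fq(G)$. The next lemma adapts Farber's comparison of suns and special cycles \cite{Fa}, keeping track of lengths and of essential vertices.

\begin{lemma}\label{lem:sun}
A chordal graph $G$ has an essential $k$-sun if and only if $\cC(G)$ has a special $k$-cycle.
\end{lemma}

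\begin{proof}
A special $k$-cycle of $\cC(G)$ amounts to essential vertices $v_1,\ldots,v_k$ and maximal cliques $L_1,\ldots,L_k$ with $L_i\cap\{v_1,\ldots,v_k\}=\{v_i,v_{i+1}\}$. Given an essential sun, take for $L_i$ any maximal clique containing $w_i,v_i,v_{i+1}$.

For the converse, we first show that if $L$ is a maximal clique and $D$ is a component of $G\setminus L$, then some vertex of $L$ has no neighbor in $D$. Choose $u\in D$ with as many neighbors in $L$ as possible. Since $L$ is maximal, some $w\in L$ is not adjacent to $u$. Suppose that $w$ has a neighbor in $D$, and take a shortest path $u=u_0,\ldots,u_l$ in $D$ to such a neighbor. By the choice of $u$, some neighbor $w'\in L$ of $u$ is not adjacent to $u_l$. Let $u_j$ be the last vertex of the path adjacent to $w'$. Then $w',u_j,\ldots,u_l,w$ is an induced cycle of length at least four, a contradiction.

Now let $v_i$ and $L_i$ come from a special cycle. The vertices $v_j$ with $j\ne i,i+1$ lie on a path avoiding $L_i$, and hence in one component $D_i$ of $G\setminus L_i$. Choose $w_i\in L_i$ with no neighbor in $D_i$. Both $v_i$ and $v_{i+1}$ have neighbors in $D_i$. So $w_i$ is not one of $v_1,\ldots,v_k$, and its neighbors among them are exactly $v_i$ and $v_{i+1}$. For $j\ne i$, the vertex $w_j$ is not adjacent to both $v_i$ and $v_{i+1}$, so $w_j\notin L_i$. It is adjacent to $v_j$ and $v_{j+1}$, at least one of which lies in $D_i$. Therefore $w_j\in D_i$, and $w_j$ is not adjacent to $w_i$.
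\end{proof}

The claim in the next proof is a form of the greedy algorithm for totally balanced matrices, due to Hoffman, Kolen, and Sakarovitch \cite{HKS}.

\begin{proposition}\label{prop:quotients}
Let $A$ be an $r\times n$ matrix with entries in $\{0,1\}$ and no zero column. Suppose that its distinct entrywise minimal columns form a totally balanced matrix. Let $\bb\in\N^r$, and let $s$ be an integer with $\bc\le s\one$ for all $\bc\in P(A,\bb)$. Then the ideal
\[
\bigl(x^{s\one-\bc}\mid\bc\in P(A,\bb)\bigr)
\]
has linear quotients.
\end{proposition}

\begin{proof}
Let $K_i\subseteq[n]$ be the support of the $i$th row. Number the columns so that the first $m$ are the distinct minimal ones. Applying Lemma~\ref{lem:nest} repeatedly, we may assume that
\begin{equation}\label{eq:chain}
\text{for each $w\le m$, the sets $K_i\cap\{w,\ldots,m\}$ with $w\in K_i$ form a chain.}
\end{equation}
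Write $\bc'\succ\bc$ if $|\bc'|>|\bc|$, or if $|\bc'|=|\bc|$ and the first nonzero entry of $\bc'-\bc$ is positive. This total order is invariant under translation. The word \emph{maximal} will refer to the entrywise order.

\smallskip
\noindent\emph{Claim.} Let $\bb'\in\N^r$, and let $\bc$ be a maximal element of $P(A,\bb')$ other than the $\succ$-greatest one. Then $\bc-\be_v+\be_w\in P(A,\bb')$ for some $w<v$ with $c_v>0$.

\smallskip
Call a maximal element \emph{stable} if it admits no such move. The $\succ$-greatest element is maximal and stable, so it suffices to show that there is only one stable element. For $v>m$ there is $w\le m$ with $A\be_w\le A\be_v$. Hence stable elements are supported on $[m]$.

Suppose that $\bc\ne\bc'$ are stable. Let $w$ be the first index at which they differ, say with $c_w<c'_w$. Call a row $i$ \emph{tight} if $(A\bc)_i=b'_i$. Since $\bc$ is maximal, there are tight rows $i$ with $w\in K_i$. By \eqref{eq:chain}, we can choose one for which $K_i\cap\{w,\ldots,m\}$ is smallest. We have $(A\bc')_i\le(A\bc)_i$, the two vectors agree before $w$, and $c'_w>c_w$. So there is $v\in K_i$ with $w<v\le m$ and $c_v>0$. By the choice of $i$, every tight row containing $w$ also contains $v$. Thus $\bc-\be_v+\be_w\in P(A,\bb')$, contrary to stability. This proves the claim.

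\smallskip
The minimal generators of the ideal are the monomials $m_\bc=x^{s\one-\bc}$ with $\bc$ maximal in $P(A,\bb)$. List them in $\succ$-decreasing order of $\bc$. Let $\bc'\succ\bc$ be maximal, let $\bg$ be their entrywise minimum, and put $\bb'=\bb-A\bg$. Then $\bc-\bg$ is maximal in $P(A,\bb')$, and this set contains $\bc'-\bg\succ\bc-\bg$. The claim gives $w<v$ with $c_v>c'_v$ and $\bc-\be_v+\be_w\in P(A,\bb)$.

Choose a maximal element $\bc''\ge\bc-\be_v+\be_w$ of $P(A,\bb)$. Then $\bc''\succ\bc$, and $m_{\bc''}$ divides $x_vm_\bc$. Since $c_v>c'_v$, the variable $x_v$ divides $m_{\bc'}/\gcd(m_{\bc'},m_\bc)$. Therefore the colon ideal of the earlier generators by $m_\bc$ is generated by variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The distinct minimal columns of the clique matrix of $G$ form the incidence matrix of $\cC(G)$. This matrix is totally balanced by Lemma~\ref{lem:sun}. Apply Propositions~\ref{prop:members} and~\ref{prop:quotients} with $\bb=s\one$.
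\end{proof}

Proposition~\ref{prop:quotients} also applies to the intersections of Veronese ideals studied in \cite{FV2}. For totally balanced hypergraphs, the case of equal exponents was treated in \cite{BKK}, and special configurations with unequal exponents in \cite{QB}.

\begin{corollary}
Let $E_1,\ldots,E_r$ be nonempty subsets of $[n]$ with a totally balanced incidence matrix. Then $\bigcap_{i=1}^r(x_v\mid v\in E_i)^{a_i}$ has linear quotients for all $a_1,\ldots,a_r\ge1$.
\end{corollary}

\begin{proof}
Put $s=\max_ia_i$. The ideal is generated by the $x^{s\one-\bc}$, where $\bc\in\N^n$ satisfies $\bc\le s\one$ and $\sum_{v\in E_i}c_v\le s|E_i|-a_i$ for all $i$. Appending the rows of an identity matrix creates no special cycle, so Proposition~\ref{prop:quotients} applies.
\end{proof}

\section{Sun obstructions}\label{sec:suns}

To prove the converse of Theorem~\ref{thm:positive}, we must pass from a special cycle to a packing complex with homology in a low degree. We cannot simply discard the members outside the cycle, since this may increase $\rho$. We can, however, delete and contract.

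\begin{lemma}\label{lem:minors}
Let $\cC'$ be $\cC\setminus t$ or $\cC/t$, and suppose that it has at least one member. Then $\rho(\cC')\le\rho(\cC)$. If $\cC'$ has a special $k$-cycle, then so does $\cC$.
\end{lemma}

\begin{proof}
Let $A$ be the incidence matrix of $\cC$. The packing complexes of $\cC\setminus t$ are the complexes $\Delta_d(A,\bb)$ with $b_t=0$. The ideal $\fa(\cC/t)$ is generated by the monomials given by the columns of $A$ with row $t$ removed. The packing complexes of this matrix are the $\Delta_d(A,\bb)$ with $b_t=d$. In both cases, Lemma~\ref{lem:rees} gives the inequality. The last assertion holds because the incidence matrix of $\cC'$ is a submatrix of $A$.
\end{proof}

Call a clutter \emph{critical} if it has a special cycle, but none of its deletions or contractions has one.

\begin{proposition}\label{prop:critical}
Let $\cC$ be a critical clutter on $E$ without special $3$-cycles. Then one of the following holds:
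\begin{enumerate}
\item $\cC$ is the set of edges of a cycle of length $k\ge4$ with vertex set $E$;
\item $\cC$ has four distinct members $M_1,\ldots,M_4$ such that $E$ is the disjoint union of $M_1$ and $M_3$, and $M_2\cap M_4=\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in E$. Say that a member $N$ is a \emph{$t$-rival} of a member $M$ if $N\setminus M=\{t\}$. A member containing $t$ has no $t$-rival. If $M$ has no $t$-rival, then $M\setminus\{t\}$ is a member of $\cC/t$. Hence criticality has two consequences for every special cycle of $\cC$:
\begin{itemize}
\item[(D)] its members cover $E$;
\item[(C)] if $t\in E$ is not one of its joints, then one of its members has a $t$-rival.
\end{itemize}
Fix a shortest special cycle, with members $M_1,\ldots,M_k$ and joints $p_1,\ldots,p_k$. Then $k\ge4$. Put $X_i=M_{i-1}\cap M_i$, and let $Y_i$ be the set of elements of $M_i$ that lie in no other $M_j$.

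\smallskip
\noindent\emph{Step 1. The sets $X_i$ and $Y_i$ partition $E$, and $M_i=X_i\cup Y_i\cup X_{i+1}$. A member that meets at least two of the $X_i$ meets either all of them or exactly two consecutive ones.}

By (D) and (C), each $t\in E$ lies in some, but not all, of the $M_i$. Suppose that it lies in at least two. Choose $a,b$ with $2\le b-a\le k-1$ such that $t$ lies in $M_a$ and $M_b$ but not in $M_{a+1},\ldots,M_{b-1}$. Then $M_a,\ldots,M_b$ form a special cycle with joints $t,p_{a+1},\ldots,p_b$. Its length $b-a+1$ must be $k$, so $t$ lies only in $M_{a-1}$ and $M_a$. This proves the first assertion. In particular, \emph{any} choice of elements $p_i\in X_i$ can serve as the joints.

Now let $N$ be a member meeting at least two, but not all, of the $X_i$. Choose $a,b$ with $2\le b-a\le k-1$ such that $N$ meets $X_a$ and $X_b$ but not $X_{a+1},\ldots,X_{b-1}$, and take $p_a,p_b\in N$. Then $N,M_a,\ldots,M_{b-1}$ form a special cycle with joints $p_a,\ldots,p_b$. Again $b-a+1=k$, which proves the second assertion.

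\smallskip
\noindent\emph{Step 2. If $t\in X_f$ and some $M_e$ has a $t$-rival, then $Y_{f-1}=\varnothing$ or $Y_f=\varnothing$.}

Let $N$ be the rival. As $t\notin M_e$, we may take $f+1\le e\le f+k-2$. Since $\{t\}\subsetneq M_f$, the set $N\setminus\{t\}$ is nonempty. If it were contained in $Y_e$, then
\[
N,M_f,\ldots,M_e\qquad\text{and}\qquad N,M_e,\ldots,M_{f+k-1}
\]
would be special cycles, with $t$ and an element of $N\cap Y_e$ as the two joints in $N$. Their lengths add up to $k+3<2k$, which is impossible.

So $N$ meets $X_e$ or $X_{e+1}$, in addition to $X_f$. It meets at most three of the $X_i$, and $k\ge4$. By Step~1 it therefore meets exactly $X_f$ and $X_{f+1}$, or exactly $X_{f-1}$ and $X_f$. In the first case $e=f+1$. Replacing $M_f$ by $N$ then gives a special cycle whose members avoid $Y_f$, so $Y_f=\varnothing$ by (D). In the second case $Y_{f-1}=\varnothing$ by symmetry.

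\smallskip
\noindent\emph{Step 3. A member that meets both $M_{f-1}\setminus M_f$ and $M_f\setminus M_{f-1}$ contains $X_f$. No member contained in $Y_{f-1}\cup X_f\cup Y_f$ meets both $Y_{f-1}$ and $Y_f$.}

A member violating the first assertion would form a special $3$-cycle with $M_{f-1}$ and $M_f$. Suppose that $N$ violates the second. Inserting $N$ between $M_{f-1}$ and $M_f$ gives a special $(k+1)$-cycle, in which the joint $p_f$ is replaced by an element of $N\cap Y_{f-1}$ and an element of $N\cap Y_f$. By (C), some member of this cycle has a $p_f$-rival. That member is not $N$, because $p_f\in N$ by the first assertion. Since $Y_{f-1}$ and $Y_f$ are nonempty, this contradicts Step~2.

\smallskip
\noindent\emph{Step 4. If $t\in Y_f$ and $M_e$ has a $t$-rival for some $e$ with $f+2\le e\le f+k-2$, then \textup{(ii)} holds.}

Let $N$ be the rival. If $N$ meets $X_e$, take $p_e\in N$. Then $N,M_f,\ldots,M_{e-1}$ form a special cycle with joints $t,p_{f+1},\ldots,p_e$. Its length lies between $3$ and $k-1$, which is impossible. By symmetry, $N$ does not meet $X_{e+1}$ either. Hence $N\setminus\{t\}$ is a nonempty subset of $Y_e$, and
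\[
N,M_f,\ldots,M_e\qquad\text{and}\qquad N,M_e,\ldots,M_{f+k}
\]
are special cycles. Their lengths add up to $k+4$, so $k=4$ and $e=f+2$. Applying (D) to these two cycles gives $Y_{f+3}=Y_{f+1}=\varnothing$. Thus $E$ is the disjoint union of $M_f$ and $M_{f+2}$. Also $M_{f+1}\cap M_{f+3}=\varnothing$ by Step~1, so (ii) holds.

\smallskip
From now on, assume that (ii) fails.

\smallskip
\noindent\emph{Step 5. All the sets $Y_f$ are empty.}

Suppose that $t\in Y_f$. By Step~4, the only members of the cycle that can have $t$-rivals are $M_{f-1}$ and $M_{f+1}$. Suppose that $M_{f-1}$ has a $t$-rival $N$. Then $p_{f+1}\notin N$, so $N\ne M_f$ and hence $N\not\subseteq M_f$. Thus $N$ meets $M_{f-1}\setminus M_f=X_{f-1}\cup Y_{f-1}$. By the two assertions of Step~3, $N$ contains $X_f$ and meets $X_{f-1}$. We then choose $p_{f-1}\in N$. Symmetrically, if $M_{f+1}$ has a $t$-rival $N'$, then $N'$ contains $X_{f+1}$ and we choose $p_{f+2}\in N'$. These choices do not conflict, since $k\ge4$.

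For every $i$, there is now a member $M'_i$ of $\cC/t$ with $\{p_i,p_{i+1}\}\subseteq M'_i\subseteq M_i$. Namely, take $M_i\setminus\{t\}$ if $M_i$ has no $t$-rival, and take $N\setminus\{t\}$ or $N'\setminus\{t\}$ otherwise. The $M'_i$ form a special cycle of $\cC/t$, a contradiction.

\smallskip
\noindent\emph{Step 6. Assertion \textup{(i)} holds.}

We now have $M_i=X_i\cup X_{i+1}$. By Step~1, a member that misses some $X_i$ is contained in some $M_j$, and so equals $M_j$. Suppose that there is $t\in X_f\setminus\{p_f\}$. By (C), some $M_e$ has a $t$-rival $N$. This rival meets at most three of the $X_i$, so it is one of the $M_j$. But then $N\setminus M_e$ contains all of $X_f$, a contradiction. Hence $X_i=\{p_i\}$ for all $i$. A member meeting every $X_i$ would be $E$, which properly contains $M_1$. Therefore $\cC=\{M_1,\ldots,M_k\}$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\cC$ be as in Proposition~\textup{\ref{prop:critical}}, and suppose that it is not the set of edges of a $5$-cycle. Then $\rho(\cC)\ge1$ over every field.
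\end{lemma}

\begin{proof}
Let $A$ be the incidence matrix of $\cC$. The facets of $\Delta_d(A,\one)$ are the families of $d$ pairwise disjoint members. By Lemma~\ref{lem:rees}, it suffices to find $d>p$ with $\Ht_{p-1}(\Delta_d(A,\one))\ne0$.

In case (ii), a member disjoint from $M_1$ is contained in $M_3$, and hence equals $M_3$. The same holds with $M_1$ and $M_3$ exchanged. So the edge $\{M_1,M_3\}$ is a connected component of $\Delta_2(A,\one)$. This complex also contains the edge $\{M_2,M_4\}$, so it is disconnected. We take $(d,p)=(2,1)$.

In case (i) with $k=2d$, the cycle has exactly two perfect matchings, and they share no edge. Thus $\Delta_d(A,\one)$ is disconnected. Here $d\ge2$, and we take $p=1$.

In case (i) with $k=2d+1$, we have $d\ge3$. The facets of $\Delta_d(A,\one)$ are the sets $\{M_i,M_{i+2},\ldots,M_{i+2d-2}\}$. Place $M_1,M_3,M_5,\ldots$, in this order, at $k$ equally spaced points of a circle. The facets become the sets of $d$ consecutive points. The closed arcs that they span cover the circle, and each is shorter than a semicircle. So a nonempty intersection of these arcs is a point or an arc, and it contains a marked point. Consequently the cover of the circle by the arcs and the cover of $\Delta_d(A,\one)$ by its facets have the same nerve, and all nonempty intersections in both covers are contractible. By the nerve theorem, $\Delta_d(A,\one)$ is homotopy equivalent to a circle. We take $p=2$.
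\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Theorem~\ref{thm:positive} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) holds in general. Suppose that $G$ has an essential sun. By Lemma~\ref{lem:sun}, $\cC(G)$ has a special cycle, but none of length $3$ or $5$. Delete or contract elements one at a time, for as long as this can be done while keeping a special cycle. We arrive at a critical clutter $\cC$. By Lemma~\ref{lem:minors}, it has no special cycle of length $3$ or $5$. Lemmas~\ref{lem:minors} and~\ref{lem:bad} give
\[
\rho(\fq(G))\ge\rho(\cC)\ge1 .
\]
By Theorem~\ref{thm:main}, $J(G)^s$ fails to be componentwise linear for all $s\gg0$.
\end{proof}

\section{Realization and examples}\label{sec:examples}

We extend the construction of \cite{HV} from graphs to clutters. Let $\cC=\{M_1,\ldots,M_n\}$, $n\ge2$, be a clutter on $E$ in which every element lies in some, but not all, members. This is no restriction for the study of $\rho$, since unused variables and common factors of the generators do not affect it. Let $H(\cC)$ be the graph consisting of a clique $x_1,\ldots,x_n$ and, for each $t\in E$, two further vertices $y_t,z_t$. Join $y_t$ to $z_t$ and to every $x_i$ with $t\in M_i$. If $F$ is a graph of minimum degree at least two and $M_i$ is the set of edges at its $i$th vertex, this is the graph $H(F)$.

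\begin{proposition}\label{prop:universal}
The graph $H(\cC)$ is connected and chordal, has $n+2|E|$ vertices, and satisfies
\[
\creg\bigl(J(H(\cC))^s\bigr)=\rho(\cC)\qquad\text{for all }s\gg0 .
\]
It has an essential $k$-sun if and only if $\cC$ has a special $k$-cycle.
\end{proposition}

\begin{proof}
Connectedness and the vertex count are clear. Removing first the $z_t$, then the $y_t$, and then the $x_i$ removes a simplicial vertex at every step, so the graph is chordal. Its maximal cliques are $\{x_1,\ldots,x_n\}$, the sets $\{y_t\}\cup\{x_i\mid t\in M_i\}$, and the edges $\{y_t,z_t\}$. Call the corresponding variables $u_0$, $t$, and $u_t$. Then
\[
\fq(H(\cC))=u_0\,\fa(\cC)+(u_t\mid t\in E).
\]
The Rees algebra of $u_0\fa(\cC)$ is obtained from that of $\fa(\cC)$ by adjoining a variable of degree zero. Adding the new variables $u_t$ to the ideal adjoins variables of degree one to its associated graded ring. Neither operation changes regularity, so $\rho(\fq(H(\cC)))=\rho(\cC)$ by Lemma~\ref{lem:trung}(i). Now apply Theorem~\ref{thm:main}. Neither $u_0$ nor any $u_t$ can be a joint of a special cycle, so the last assertion follows from Lemma~\ref{lem:sun}.
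\end{proof}

\begin{example}\label{ex:exceptions}
Both exclusions in Theorem~\ref{thm:classification} are needed.

Let $\cC$ be the set of edges of a triangle. Its Rees algebra is the complete intersection
\[
\kk[t_1,t_2,t_3][T_1,T_2,T_3]/(t_1T_1-t_2T_2,\ t_2T_2-t_3T_3).
\]
Both equations are linear in the $T_i$, so the Koszul resolution and \eqref{eq:rho} give $\rho(\cC)=0$.

Next let $\cC$ be the set of edges of a pentagon. We may assume that $\kk$ is infinite. The ideal $\fa(\cC)$ is Gorenstein of height three, so its Koszul homology modules are Cohen--Macaulay \cite{Hu}. It has five generators in five variables, and inverting any variable makes it a complete intersection. Thus, at each prime $\mathfrak p$ containing it, it needs at most $\operatorname{ht}\mathfrak p$ generators. By \cite{HSV}, these two properties imply that it is locally generated by a $d$-sequence. Hence $\rho(\cC)=0$ again.

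In both cases all powers of $J(H(\cC))$ are componentwise linear, although $H(\cC)$ has an essential sun. All its essential suns have length $3$ in the first case, and length $5$ in the second.
\end{example}

We end by showing how far a power can be from componentwise linear. Hang and Vu \cite{HV} obtained componentwise regularity at least $r-1$ for large powers, using graphs with $2r(r+1)$ vertices. Exponential growth is possible.

\begin{theorem}
For every $N\ge1$ there is a connected chordal graph $G$ with $18N+4$ vertices such that, over every field,
\[
\creg(J(G)^s)\ge2^{N+2}-4\qquad\text{for all }s\gg0 .
\]
\end{theorem}

\begin{proof}
Take elements $\alpha_j,\beta_j,\gamma_j$ for $0\le j<N$, and one further element $\delta$. Consider the sets
\begin{gather*}
U_j=\{\alpha_j,\gamma_j\},\qquad V_j=\{\beta_j,\gamma_j\}\qquad(0\le j<N),\\
W_0=\{\alpha_0,\beta_0\},\qquad W_j=\{\gamma_{j-1},\alpha_j,\beta_j\}\quad(0<j<N),\qquad W_N=\{\gamma_{N-1},\delta\}.
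\end{gather*}
Let $\cC$ be the union of two copies of this clutter whose ground sets share only $\delta$. It has $6N+2$ members and $6N+1$ elements, so $G=H(\cC)$ has $18N+4$ vertices. Let $A$ be the incidence matrix of $\cC$.

Give $\alpha_j$ and $\beta_j$ the weight $2^{-j-1}$, give $\gamma_j$ the weight $1-2^{-j-1}$, and give $\delta$ the weight $2^{-N}$. All weights are positive, and every member has total weight one. Solving row by row shows that the integer kernel of $A$ is generated by the vector $\bu$ with entries
\[
u_{W_j}=2^j,\qquad u_{U_j}=u_{V_j}=-2^j
\]
on the first copy, and the opposite entries on the second. Write $\bu=\bu^+-\bu^-$, where $\bu^+$ and $\bu^-$ are nonnegative with disjoint supports. Put
\[
\bb=A\bu^+=A\bu^-,\qquad d=|\bu^+|=|\bu^-|=2^{N+2}-3 .
\]
Let $\bc\in P(A,\bb)$ with $|\bc|=d$. Both $A\bc$ and $\bb$ have total weight $d$, so $A\bc=\bb$. Hence $\bc-\bu^+$ is an integer multiple of $\bu$, and nonnegativity forces $\bc=\bu^+$ or $\bc=\bu^-$. Therefore $\Delta_d(A,\bb)$ consists of two disjoint simplices. Lemma~\ref{lem:rees} gives $\rho(\cC)\ge d-1$, and Proposition~\ref{prop:universal} completes the proof.
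\end{proof}

\end{document}
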